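\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{\bf A short proof of the growth bound for Hermitian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Palma proved that if a suitable subset of a locally compact group $G$ grows faster than an explicit constant, then an explicit selfadjoint element $f \in L^1(G)$ has non-real spectrum, so that $G$ is not Hermitian. We obtain the full theorem in a few lines from the Taylor series of $(1-2zf+z^2)^{-1}$. The proof needs neither capacity in Banach algebras nor any limit theorem for growth rates. It also gives a lower bound for how far the spectrum of $f$ extends from the real line.
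\end{abstract}

\section*{Introduction}

One calls a locally compact group $G$ \emph{Hermitian} if the selfadjoint elements of the Banach $^*$-algebra $L^1(G)$ all have their spectrum in $\mathbb{R}$. Fast growth is a classical obstruction to this property. For instance, Jenkins \cite{jenkins70} showed that a free sub-semigroup on two generators prevents a discrete group from being Hermitian.

Palma \cite[Theorem 2.1]{palma} gave a numerical form of this obstruction, valid for locally compact groups. In the discrete case it says that if a finite symmetric set $S$ with $|S| \geq 2$ has growth rate above $|S|/2$, then its characteristic function has non-real spectrum. He applied the theorem to free Burnside groups, to groups acting on trees and to $p$-adic linear groups.

Much has been learned since. Samei and Wiersma \cite{sw} proved that Hermitian groups are amenable, and Omland \cite{omland} proved that finitely generated discrete Hermitian groups are virtually nilpotent. In the other direction, Carter \cite{carter} showed that $\mathbb{Q}_p \rtimes \mathbb{Q}_p^*$ is Hermitian, although it has exponential growth. These results do not contain Palma's theorem. His hypothesis holds in some amenable groups \cite{agg} and in some non-discrete ones, and his conclusion concerns one prescribed element $f \in L^1(G)$.

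The only proof of the full theorem that we know of is the original one, which has three parts. The first is Halmos' capacity \cite{halmos}, with the theorem of Jenkins \cite{jenkins73} and of Fountain, Ramsay and Williamson \cite{frw} bounding the capacity of an element with real spectrum. The second is a study of growth, based on two lemmas of Guivarc'h \cite{guiv}, which shows that the growth rate and the spherical growth rate are limits and are equal \cite[Section 1.2]{palma}. The third is a lower estimate for the powers of $f$.

The purpose of this article is to give a proof without the first two parts. If $f$ has real spectrum, then $1-2zf+z^2$ is invertible for $|z|<1$. The Taylor coefficients of $2zf(1-2zf+z^2)^{-1}$ dominate, term by term, those of the rescaled growth series of $S$. That series therefore converges, and the bound on the growth rate follows. Since we bound the whole series at once, we never need to know that any limit exists.

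Two ideas are kept from the earlier work. The lower estimate for $f^n$ is Palma's, and we reprove it in a form in which the modular function does not appear. The observation that lower powers of $f$ cannot cancel $f^n$ on the sphere of radius $n$ is also used in \cite{palma}, following \cite{frw, jenkins73}. As for $(1-2zx+z^2)^{-1}$, it is the classical generating function of the Chebyshev polynomials of the second kind. Chebyshev polynomials also lie behind the capacity bound quoted above, and behind Carne's estimate for random walks \cite{carne}. We use nothing from their theory.

Section \ref{prelim} fixes the notation and lists the textbook facts we need. Section \ref{main} contains the whole proof, followed by some corollaries. Section \ref{appl}, on which the proof does not depend, gives examples, including one of exponential growth in which the bound is attained.

\section{Preliminaries}
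\label{prelim}

Throughout, $G$ is a locally compact group with left Haar measure $\mu$ and modular function $\Delta$, and $\chi_S$ is the characteristic function of a set $S$.

\subsection{Inverses in Banach algebras}

Let $A$ be a unital complex Banach algebra. The spectrum $\sigma(a)$ of $a \in A$ lies in the closed disc of radius $\|a\|$, and $\sigma(\alpha+\beta a)=\alpha+\beta\sigma(a)$ for $\alpha,\beta\in\mathbb{C}$. If a polynomial $P(z)$ with coefficients in $A$ is invertible for $|z|<\rho$, then $P(z)^{-1}$ is holomorphic on that disc. By Cauchy's estimates, the Taylor series at $0$ of a holomorphic $A$-valued function on $|z|<\rho$ converges absolutely there.

For us $A$ is $L^1(G)$, with a unit adjoined if $G$ is not discrete. Its operations are
\[
(ab)(x)=\int_G a(h)\,b(h^{-1}x)\,d\mu(h)\,, \qquad a^*(x)=\Delta(x)^{-1}\,\overline{a(x^{-1})}\,,
\]
and powers of elements of $L^1(G)$ are convolution powers. If $b$ is bounded, then $ab$ is defined at every point, and is bounded and continuous.

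\subsection{Growth in locally compact groups}

\begin{df}
The \emph{growth rate} of a set $S\subseteq G$ with measurable powers $S^n=\{s_1\cdots s_n : s_i\in S\}$ is
\[
\omega_G(S):=\limsup_{n\to\infty}\mu(S^n)^{\frac1n}\,.
\]
\end{df}

Besides this definition, we only need to recall that a non-compact open subgroup of $G$ has infinite measure.

\section{Main Result}
\label{main}

\begin{thm}[Palma \cite{palma}]
\label{main theorem}
Let $S$ and $K$ be relatively compact measurable subsets of $G$ with $S=S^{-1}$, $SK\subseteq S$ and $\mu(K)>0$. Assume that the subgroup generated by $S$ is not compact and that
\begin{equation}
\label{hyp}
\omega_G(S)>\frac{\int_S\Delta^{-\frac12}\,d\mu}{2\,\mu(K)\,\inf_S\Delta^{-\frac12}}\,.
\end{equation}
Then the selfadjoint element
\[
f:=\frac{\Delta^{-\frac12}\cdot\chi_S}{\int_S\Delta^{-\frac12}\,d\mu}
\]
of $L^1(G)$ satisfies $\sigma(f)\not\subseteq\mathbb{R}$. In particular, $G$ is not Hermitian.
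\end{thm}

Measurability and the condition $\mu(K)>0$ are implicit in \cite{palma}, since (\ref{hyp}) has no meaning without them. We first record the estimate for the powers of $f$.

\begin{lemma}
\label{powers}
Suppose that $S=S^{-1}$, $SK\subseteq S$ and $\mu(K)=1$. Let $f$ be a bounded integrable function with $f\geq m>0$ on $S$ and $f=0$ off $S$. Then $f^n\geq m^n$ on $S^n$ and $f^n=0$ off $S^n$, for every $n\geq1$.
\end{lemma}

\begin{proof}
The vanishing is clear from the convolution formula. Taking inverses in $SK\subseteq S$ gives $K^{-1}S\subseteq S$. So for $s\in S$ and $y\in S^n$ we have, by induction,
\[
f^{n+1}(sy)\;\geq\;\int_K f(sk)\,f^n(k^{-1}y)\,d\mu(k)\;\geq\; m\cdot m^n\,. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
Rescaling $\mu$ changes neither side of (\ref{hyp}), nor the measure $f\,d\mu$, so we may assume that $\mu(K)=1$. The function $f$ is bounded, $\|f\|_1=1$, and $f^*=f$ because $S=S^{-1}$. With $m:=\inf_S f>0$, condition (\ref{hyp}) reads $2m\,\omega_G(S)>1$. We assume that $\sigma(f)\subseteq\mathbb{R}$ and prove that $2m\,\omega_G(S)\leq1$.

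As $\|f\|_1=1$, every point of $\sigma(f)$ has the form $\cos\varphi$ with $\varphi$ real. The zeros of $1-2z\cos\varphi+z^2$ are $e^{\pm i\varphi}$. Hence $1-2zf+z^2$ is invertible for $|z|<1$, and the Taylor series
\[
2zf\,(1-2zf+z^2)^{-1}=\sum_{n\geq1}u_nz^n
\]
converges absolutely for $|z|<1$. Near $0$ the left side is $2zf\sum_{k\geq0}(2zf-z^2)^k$, which shows that
\[
u_n=2^nf^n+\big(\text{a linear combination of } f,\dots,f^{n-1}\big)\,.
\]

By Lemma \ref{powers}, $S^n=\{f^n>0\}$, which is open for $n\geq2$. So the subgroup $H=\bigcup_{n\geq1}S^n$ generated by $S$ is open, and it is partitioned by the measurable sets $E_n:=S^n\setminus\bigcup_{1\leq j<n}S^j$. On $E_n$ the functions $f,\dots,f^{n-1}$ vanish, and therefore $u_n=2^nf^n\geq(2m)^n$ there. Thus $(2m)^n\mu(E_n)\leq\|u_n\|_1$, and for every $0<t<2m$ we get
\[
C_t:=\sum_{n\geq1}\mu(E_n)\,t^n\;\leq\;\sum_{n\geq1}\|u_n\|_1\Big(\frac{t}{2m}\Big)^n\;<\;\infty\,.
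\]
Every such $t$ is less than $1$, because $\sum_n\mu(E_n)=\mu(H)=\infty$. Since $S^n\subseteq E_1\cup\dots\cup E_n$, it follows that $t^n\mu(S^n)\leq C_t$ for all $n$, whence $t\,\omega_G(S)\leq1$. Letting $t\to2m$ gives $2m\,\omega_G(S)\leq1$.
\end{proof}

\begin{rem}
The arXiv version of \cite{palma} uses $S^n\setminus S^{n-1}$ in place of $E_n$. These sets agree if $e\in S$. Otherwise the lower powers of $f$ need not vanish on $S^n\setminus S^{n-1}$, as $S=\{1,-1\}\subseteq\mathbb{Z}$ shows. This is why we remove all the earlier powers of $S$.
\end{rem}

The same argument tells us how far from the real line the spectrum must reach.

\begin{cor}
\label{location}
In the situation of Theorem \ref{main theorem}, let $\theta>1$ be the left side of (\ref{hyp}) divided by the right side. Then some $\lambda\in\sigma(f)$ satisfies
\[
|\operatorname{Im}\lambda|\geq\frac{(\theta-1)^2}{2\theta}\,.
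\]
\end{cor}

\begin{proof}
The set of $z$ for which $1-2zf+z^2$ is not invertible is closed and nonempty, and it omits $0$. Let $z_0$ be a point of it of least modulus $\rho$, so that $\lambda:=\frac12(z_0+z_0^{-1})\in\sigma(f)$. In the proof above the Taylor series now converges absolutely for $|z|<\rho$. Hence $C_t<\infty$ for $0<t<2m\rho$, and the last step gives $\rho\,\theta\leq1$. Since $|\operatorname{Re}\lambda|\leq1$,
\[
2+2|\operatorname{Im}\lambda|\;\geq\;|\lambda-1|+|\lambda+1|\;=\;\frac{|z_0-1|^2+|z_0+1|^2}{2\rho}\;=\;\rho+\frac1\rho\;\geq\;\theta+\frac1\theta\,. \qedhere
\]
\end{proof}

The applications in \cite{palma} go through the following special case, which combines Corollaries 2.3 and 2.4 of that paper.

\begin{cor}
\label{special}
Suppose that either
\begin{itemize}
\item[i)] $G$ is discrete, $\mu$ is the counting measure and $S$ is finite, or
\item[ii)] $S=KgK$, where $g \in G$ and $K$ is a compact open subgroup with $\mu(K)=1$.
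\end{itemize}
If $S=S^{-1}$, $\mu(S)>1$ and $\omega_G(S)>\mu(S)/2$, then $\sigma(\chi_S)\not\subseteq\mathbb{R}$ and $G$ is not Hermitian.
\end{cor}

\begin{proof}
In case i) put $K=\{e\}$. In both cases $\mu(S)$ is an integer, so $\omega_G(S)>1$ and $S$ lies in no compact subgroup. Also, $\Delta$ is constant on $S$. Thus $f=\chi_S/\mu(S)$, the right side of (\ref{hyp}) is $\mu(S)/2$, and Theorem \ref{main theorem} applies.
\end{proof}

\section{Applications}
\label{appl}

We make two of Palma's examples quantitative, and then look at the case of equality in (\ref{hyp}).

\subsection{Free Burnside groups and trees}

\begin{ex}
Let $G=B(2,n)$ with $n\geq665$ odd, and let $S$ consist of the two canonical generators and their inverses. Adian's estimate \cite{adian} gives $\omega_G(S)\geq2.9$ (see \cite[Section 3.2]{palma}). Hence $\theta\geq1.45$, and by Corollary \ref{location} the spectrum of $\frac14\chi_S$ contains a point $\lambda$ with $|\operatorname{Im}\lambda|>\frac1{15}$.
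\end{ex}

\begin{ex}
Let $G$ be the automorphism group of the regular tree of degree $d\geq3$, and let $K$ be the stabilizer of a vertex $x_0$, with $\mu(K)=1$. The automorphisms that send $x_0$ to a neighbour form a symmetric double coset $S$ of measure $d$. The set $S^n$ contains every automorphism that moves $x_0$ a distance $n$, so $\mu(S^n)\geq d(d-1)^{n-1}$. Hence $\theta\geq2(d-1)/d\geq\frac43$, and the spectrum of $\frac1d\chi_S$ contains a point $\lambda$ with $|\operatorname{Im}\lambda|\geq\frac1{24}$.
\end{ex}

\subsection{Lamplighter groups}

Palma \cite[Remark 2.5]{palma} used the group $\mathbb{Z}$ to show that equality cannot be allowed in (\ref{hyp}). For the assertion about $f$, it cannot be allowed even among non-Hermitian groups of exponential growth.

Let $q\geq2$ and $G=(\mathbb{Z}/q\mathbb{Z})\wr\mathbb{Z}=\big(\bigoplus_{k\in\mathbb{Z}}L_k\big)\rtimes\langle a\rangle$, where $L_k=a^kL_0a^{-k}$ is cyclic of order $q$. Two distinct elements of $L_0a$ generate a free sub-semigroup, so $G$ is not Hermitian \cite{jenkins70}. Put $S=L_0a\cup a^{-1}L_0$ and $f=\frac{1}{2q}\chi_S$. The spectrum of $f$ on $\ell^2(G)$ was determined in \cite{gz, ds}, and we borrow from \cite{ds} the use of the projections $p_I$ below.

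\begin{prop}
The spectrum of $f$ in $\ell^1(G)$ is real, and $\omega_G(S)=q=|S|/2$.
\end{prop}

\begin{proof}
For a finite, possibly empty, interval $I\subseteq\mathbb{Z}$ let $p_I$ be the uniform probability on $\bigoplus_{k\in I}L_k$. Then $f=\frac12(p_{\{0\}}a+a^{-1}p_{\{0\}})$. The edges crossed by a nearest-neighbour walk on $\mathbb{Z}$ form an interval. Hence a polynomial $b$ in $f$ of degree at most $n$ has the form
\[
b=\sum_{|j|\leq n}b_j\,a^j\,,\qquad b_j=\sum_{I\subseteq[-n,n]}c_{I,j}\,p_I\,.
\]
Write $\|b\|_{\mathrm{op}}$ for the norm of $b$ as a convolution operator on $\ell^2(G)$, and fix $j$. The compression of $ba^{-j}$ to $\ell^2(\bigoplus_kL_k)$ is $b_j$, so the Fourier transform of $b_j$ is bounded by $\|b\|_{\mathrm{op}}$. At a character that is trivial on $L_k$ exactly when $k\in J$, this transform equals $s_J:=\sum_{I\subseteq J}c_{I,j}$. Now $c_{\emptyset,j}=s_\emptyset$, $c_{\{k\},j}=s_{\{k\}}-s_\emptyset$, and for $k<l$,
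\[
c_{[k,l],j}=s_{[k,l]}-s_{[k+1,l]}-s_{[k,l-1]}+s_{[k+1,l-1]}\,.
\]
Thus $|c_{I,j}|\leq4\|b\|_{\mathrm{op}}$, and $\|b\|_1\leq4(2n+1)^3\|b\|_{\mathrm{op}}$ for $n\geq1$.

Apply this to $b=(f+iy)^n$ with $y\in\mathbb{R}$. As $f$ is a selfadjoint contraction on $\ell^2(G)$, the spectral radius formula gives $|\lambda+iy|^2\leq1+y^2$ for every $\lambda\in\sigma(f)$. Since $y$ is arbitrary, $\lambda$ is real. Corollary \ref{special} now yields $\omega_G(S)\leq q$. The reverse inequality holds because $S^n\supseteq L_0\cdots L_{n-1}a^n$.
\end{proof}

\subsection{A question}

Does every finitely generated discrete group of exponential growth contain a finite symmetric set $S$ with $\sigma(\chi_S)\not\subseteq\mathbb{R}$? Such a group is not Hermitian by \cite{omland}, but the selfadjoint element constructed there is given by an infinite series.

\end{document}
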